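\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\1}{\mathbf 1}

\title[Uniform mixing on lamplighter groups over tori]
{The location and width of the uniform mixing threshold
for lamplighter groups over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peres and Revelle showed that the uniform mixing time of the lamplighter
walk on $\Z_2\wr\Z_n^d$ is of order $n^{d+2}$, with a threshold of width
$O(n^2\log n)$ for $d=2$ and $O(n^d)$ for $d\ge3$. We prove that for $d=2$
this time is $\frac{32\log2}{27\pi^2}n^4+\Theta(n^3)$, and we find the
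limiting profile inside the threshold. In every dimension $d\ge2$ the width
is of exact order $n^2$, the leading constant is given by a variational
problem on the flat torus, and the second term is positive and of order
$n^{d+1}$. The explicit constant comes from a sharp inequality of
Faber--Krahn type on the square torus, with equality for a band of area
$2/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Z_n^d$. An element of the lamplighter group $\Z_2\wr G$ is a pair
$(f,x)$, where $f\in\{0,1\}^G$ records the states of the lamps and $x\in G$
is the position of the lamplighter. Let $q$ be the kernel of simple random
walk on $G$ with holding probability $1/2$. In one step of the lamplighter
walk, the position moves according to $q$ and the lamps at the old and new
positions are resampled uniformly.

The main theorem of Peres and Revelle \cite[Theorem 1.1]{PR} bounds the
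uniform mixing time of this walk between two multiples of $n^{d+2}$, and
bounds the width of its threshold from above. We sharpen both statements:

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
 & \cite{PR} & Theorem \ref{main}\\ \hline
location, $d=2$ & $\Theta(n^4)$ &
 $\frac{32\log 2}{27\pi^2}n^4+\Theta(n^3)$\\ \hline
location, $d\ge3$ & $\Theta(n^{d+2})$ & $K_dn^{d+2}+\Theta(n^{d+1})$\\ \hline
width, $d=2$ & $O(n^2\log n)$ & $\Theta(n^2)$, with explicit profile\\ \hline
width, $d\ge3$ & $O(n^d)$ & $\Theta(n^2)$\\ \hline
\end{tabular}
\end{center}

\medskip\noindent{\bf Definitions.}
Write $p$ for the kernel of the lamplighter walk and $\mu$ for the uniform
measure on $\Z_2\wr G$. The uniform distance and the uniform mixing time are
\[
D(t)=\max_{g,h}\Big|\frac{p^t(g,h)}{\mu(h)}-1\Big|,\qquad
\tau(\epsilon)=\min\{t:D(t)\le\epsilon\}.
\]
For a function $u$ on $\T^d=\R^d/\Z^d$, let $z(u)$ be the measure of
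$\{u=0\}$. Set
\begin{equation}\label{gamma}
\gamma_d=\inf\Big\{\frac{\int|\nabla u|^2}{z(u)}:\
u\in H^1(\T^d),\ \int u^2=1,\ z(u)>0\Big\},
\qquad K_d=\frac{4d\log2}{\gamma_d}.
\end{equation}
Throughout, $N=n^d$. The letters $c,C$ denote positive constants that do not
depend on $n$ and may change from line to line.

\begin{theorem}\label{main}
For the walk on $\Z_2\wr\Z_n^2$, every $\epsilon>0$ and all large $n$,
\begin{equation}\label{loc2}
cn^3\le\tau(\epsilon)-\frac{32\log2}{27\pi^2}\,n^4\le Cn^3 .
\end{equation}
Moreover,
\begin{equation}\label{profile}
\lim_{n\to\infty}\frac{\tau(\epsilon)-\tau(1/2)}{n^2}
=\frac{32}{9\pi^2}\log\frac1{2\epsilon}.
\end{equation}
For the walk on $\Z_2\wr\Z_n^d$ with any $d\ge2$, every
$0<\epsilon<\epsilon'$ and all large $n$,
\begin{equation}\label{locd}
cn^{d+1}\le\tau(\epsilon)-K_d\,n^{d+2}\le Cn^{d+1}
\end{equation}
and
\begin{equation}\label{window}
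cn^2\log\frac{\epsilon'}{\epsilon}\le\tau(\epsilon)-\tau(\epsilon')
\le Cn^2\log\frac{\epsilon'}{\epsilon}.
\end{equation}
Here $c$ and $C$ depend only on $d$, and
$\frac{16}{27}\le\frac{\pi^2K_d}{d\log2}\le1$.
\end{theorem}

For $d\ge3$ we have not been able to evaluate $K_d$; see Section
\ref{comments}. For $d=2$ the evaluation is our second theorem.

\begin{theorem}\label{FK}
Every $u\in H^1(\T^2)$ satisfies
\[
\int|\nabla u|^2\ge\frac{27\pi^2}{4}\,z(u)\int u^2 .
\]
The constant is sharp, so $\gamma_2=27\pi^2/4$, and every minimizer in
\eqref{gamma} for $d=2$ has $z(u)=1/3$.
\end{theorem}

The variational problem enters through the walk on $G$ killed on a set
$A\ne G$. Let $q_A$ be the restriction of $q$ to $G\setminus A$, and write
its largest eigenvalue as $1-\Lambda(A)/(4dn^2)$.

\begin{theorem}\label{count}
Fix $d\ge2$ and $M<\infty$. For large $n$, uniformly in $0<\Lambda\le M$,
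\begin{equation}\label{counteq}
\#\{A\neq\emptyset:\Lambda(A)\le\Lambda\}\le2^{N\Lambda/\gamma_d+Cn^{d-1}}.
\end{equation}
Let $I\subset(0,M]$ be a compact set that does not contain $\int|\nabla u|^2$
for any minimizer $u$ in \eqref{gamma}. Then, uniformly in $\Lambda\in I$,
the right side can be replaced by $2^{N(\Lambda/\gamma_d-c)}$.
\end{theorem}

To see where the constants come from, think of $D(t)$ as the sum of
$\exp(-t\Lambda(A)/4dn^2)$ over nonempty $A$. A slab containing a fraction
$z$ of the sites has $2^{zN}$ subsets, and for each of them $\Lambda(A)$ is
at most about $\pi^2/(1-z)^2$. These sets prevent mixing until about time
$4d\pi^{-2}(\log2)\,z(1-z)^2n^{d+2}$, which is largest at $z=1/3$. For $d=1$
this optimization already appears in \cite{PR}. Theorem \ref{FK} says that
in two dimensions no other shape does better. The margin is small: confining
the walk to a disc of area $1/2$ gives a quotient of about $72.7$ in
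\eqref{gamma}, against $66.6$ for the band. Finally, each of the dominant
terms decays at a rate of order $n^{-2}$, which accounts for \eqref{window}.

Since \cite{PR}, the order of the uniform mixing time has been found for
wider classes of base graphs by Ganapathy and Tetali \cite{GT} and by
Komj\'athy, Miller and Peres \cite{KMP}. The latter obtain
$\Theta(dn^{d+2})$ on tori, uniformly in $n$ and $d\geq3$. Miller and Peres
\cite{MP} located the total variation threshold for $d\ge3$. The analogue of
the leading term in \eqref{locd} on $\Z^d$ is the theorem of Donsker and
Varadhan \cite{DV}, where the optimal shape is a ball. In that setting a
correction of surface order was predicted by Lubensky \cite{Lub}; see
\cite{DFSX} for the size of the boundary of the range. Our proof of Theorem
\ref{count} is a coarse graining in the spirit of Sznitman's enlargement of
obstacles \cite{Sz}. Existence and regularity of Faber--Krahn minimizers on
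manifolds are treated in \cite{LS}, and slicing arguments for such problems
in a strip appear in \cite{BV,BL}. The slicing in Lemma \ref{band} borrows
from Bobkov's approach to isoperimetry in product spaces \cite{Bob} and from
the Modica--Mortola lower bound \cite{MM}.

\section{Uniform mixing and killed walks}

We begin with an exact formula for $D(t)$. The spectral decomposition behind
it is known; see Lehner, Neuhauser and Woess \cite{LNW}.

\begin{lemma}\label{trace}
List with multiplicity the eigenvalues of all the matrices $q_A$, $A\ne G$,
omitting the eigenvalue $1$ of $q_\emptyset$. Write the $j$th one as
$1-\Lambda_j/(4dn^2)$, and let $A_j$ be the corresponding set. These
eigenvalues lie in $[0,1)$, and for $t\ge1$,
\begin{equation}\label{Dsum}
D(t)=\sum_j\Big(1-\frac{\Lambda_j}{4dn^2}\Big)^t.
\end{equation}
\end{lemma}

\begin{proof}
For each $A\subset G$, consider the space of functions
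$(f,x)\mapsto(-1)^{\sum_{a\in A}f(a)}\varphi(x)$. These spaces give an
orthogonal decomposition of all functions, and on the space indexed by $A$
the operator $p$ acts by $\varphi\mapsto\1_{A^c}\,q(\1_{A^c}\varphi)$. Thus
the nonzero eigenvalues of $p$ are those of the $q_A$, and they are positive
because $q$ is lazy. It follows that the matrix $p^t(g,h)-\mu(h)$ is positive
semidefinite. Its diagonal is constant by transitivity, so its largest entry
in absolute value is on the diagonal. Hence $D(t)=\operatorname{tr}p^t-1$.
\end{proof}

For a function $\varphi$ on $G$, let $\av\varphi=N^{-1}\sum_x\varphi(x)$. Let
$\En(\varphi,\psi)=n^{2-d}\sum_e\nabla_e\varphi\,\nabla_e\psi$, where the sum
is over the edges of $G$ and $\nabla_e$ is the difference across $e$, and put
$\En(\varphi)=\En(\varphi,\varphi)$. Then
\[
\Lambda(A)=\min\{\En(\varphi):\varphi|_A=0,\ \av{\varphi^2}=1\}.
\]
We call a nonnegative minimizer $\varphi$ a \emph{ground state} of $A$. It
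satisfies
\begin{equation}\label{EL}
\En(\varphi,\psi)=\Lambda(A)\av{\varphi\psi}
\quad\text{whenever }\psi|_A=0.
\end{equation}
Taking $\psi=\varphi\wedge s$, for which $\En(\psi)\le\En(\varphi,\psi)$, gives
\begin{equation}\label{trunc}
\sum_e|\nabla_e(\varphi\wedge s)|^2\le\Lambda(A)\,s\,n^{d-2}\qquad(s>0).
\end{equation}

Let $\nu=8d/(4d-7)$ and $\alpha=2/\nu\in(0,1)$. The exponent $\nu$ is
subcritical for the Sobolev embedding of $H^1$. Applying the
Sobolev--Poincar\'e inequality to multilinear interpolations shows that, on
a lattice cube $Q$ of side $L$,
\begin{equation}\label{sob}
\Big(\sum_{x\in Q}|\psi(x)-\psi_Q|^\nu\Big)^{2/\nu}
\le CL^{1/4}\sum_{e\subset Q}|\nabla_e\psi|^2,
\end{equation}
where $\psi_Q$ is the average of $\psi$ on $Q$. For a ground state and $L=n$,
this reads $\av{|\varphi-\av\varphi|^\nu}^{\alpha}\le C\Lambda(A)$. Therefore
both $(|A|/N)^\alpha\av\varphi^2$ and $1-\av\varphi^2$ are at most
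$C\Lambda(A)$. Also, H\"older's inequality gives
$1\le\av{\varphi^\nu}^\alpha(1-|A|/N)^{1-\alpha}$. We conclude that
\begin{equation}\label{small}
\Lambda(A)\ge c\,(|A|/N)^\alpha
\qquad\text{and}\qquad
(1+\Lambda(A))(1-|A|/N)^{1-\alpha}\ge c .
\end{equation}

\begin{lemma}\label{exist}
The infimum in \eqref{gamma} is attained, and $4\pi^2\le\gamma_d\le27\pi^2/4$.
If $I$ is as in Theorem \ref{count}, there is an $\eta>0$ such that the
conditions $\Lambda\in I$, $\int u^2=1$ and $\int|\nabla u|^2\le\Lambda+\eta$
imply $z(u)\le\Lambda/\gamma_d-\eta$.
\end{lemma}

\begin{proof}
If $\int u^2=1$ then $(\int u)^2\le1-z(u)$, so the Poincar\'e inequality gives
$\gamma_d\ge4\pi^2$. For the upper bound, take a multiple of
$\cos(3\pi x_1/2)\1_{\{|x_1|\le1/3\}}$.

The argument for \eqref{small} also gives $\int|\nabla u|^2\ge cz(u)^\alpha$,
so $z$ stays away from $0$ along a minimizing sequence. Any bounded sequence
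$u_k$ in $H^1$ has a subsequence that converges weakly in $H^1$, strongly in
$L^2$ and almost everywhere. Along this subsequence, the limit $u$ satisfies
$z(u)\ge\limsup z(u_k)$. This proves that a minimizer exists. If the last
assertion failed, the same compactness would give $\Lambda\in I$ and a
normalized $u$ with $\int|\nabla u|^2\le\Lambda\le\gamma_dz(u)$. Then $u$
would be a minimizer with energy in $I$.
\end{proof}

\section{Eigenvalue counting bounds}

To prove Theorem \ref{count}, we enclose $A$ in a set $B$ on which its ground
state is $O(1/n)$, and then count the subsets of $B$. The point is that $B$
can have a long description only if it is much smaller than \eqref{gamma}
allows.

\begin{proof}[Proof of Theorem \ref{count}]
Let $A\ne\emptyset$ have $\Lambda(A)\le\Lambda\le M$ and ground state
$\varphi$. We first show that
\begin{equation}\label{level}
|\{\varphi\le s\}|\le N(\Lambda/\gamma_d+Cs)\qquad\text{for }s\ge1/n.
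\end{equation}
We may assume that $s$ is smaller than a fixed constant. Place the site $x$
at $x/n\in\T^d$, and let $u$ be the multilinear interpolation of
$(\varphi-2s)_+$. By convexity, $\int|\nabla u|^2\le\Lambda$. The $L^2$
distance from $u$ to the piecewise constant interpolation is at most $C/n$,
so $\|u\|_2\ge1-Cs$. Hence $z(u)\le\Lambda/\gamma_d+Cs$. If $\varphi(x)\le s$,
then either $u$ vanishes on the cell $(x+[0,1]^d)/n$, or $\varphi\wedge2s$
changes by at least $s/d$ across an edge of that cell. By \eqref{trunc}, the
second alternative holds for at most $Cn^{d-2}/s\le CNs$ sites. Thus
\begin{equation}\label{level2}
|\{\varphi\le s\}|\le N(z(u)+Cs),
\end{equation}
and \eqref{level} follows.

By the pigeonhole principle there are $r$ and $r'=r+n^{-2}$ in $[1/n,2/n]$
with $|\{r<\varphi\le r'\}|\le n^{d-1}$. Define $W$ by
\[
|\{\varphi\le r'\}|=N\Lambda/\gamma_d+(C_0-W)n^{d-1},
\]
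where the constant $C_0$ is chosen, using \eqref{level}, so that $W\ge1$.
Subtracting from \eqref{level}, we obtain
\begin{equation}\label{layer}
|\{r<\varphi\le s\}|\le C(ns+W)n^{d-1}\qquad\text{for }s\ge1/n.
\end{equation}

Next, let $H$ be a connected component of $\{\varphi>r\}$ that meets
$\{\varphi>r'\}$. Put $\psi=(\varphi-r)\1_H$ and $h=\max\psi\ge n^{-2}$. A path
of at most $|H|$ edges joins a maximum point of $\psi$ to a zero of $\psi$.
By \eqref{EL},
\[
\frac{h^2}{|H|}\le\sum_e|\nabla_e\psi|^2
\le\sum_e\nabla_e\psi\,\nabla_e\varphi\le Mn^{-2}|H|\,h(h+r).
\]
Since $r/h\le2n$, this shows that
\begin{equation}\label{comp}
|H|\ge c\sqrt n.
\end{equation}

Extend $A$ and $\varphi$ periodically to $\Z^d$, and consider the dyadic
subcubes of $Q_0=\{0,\dots,2^J-1\}^d$, where $n\le2^J<2n$. Call such a cube
\emph{mixed} if it meets both $A$ and $\{\varphi>r'\}$, and let $\mathcal N_L$
be the number of mixed cubes of side $L$. Write $3Q$ for the cube concentric
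with $Q$ that has three times its side. At each scale, the cubes $3Q$ cover
every edge of $G$ a bounded number of times. Inequality \eqref{sob} bounds the
oscillation of $\varphi\wedge s$ on $3Q$. Together with \eqref{trunc}, it shows
that the number of cubes $Q$ of side $L$ for which $3Q$ meets both $A$ and
$\{\varphi>s\}$ is at most
\begin{equation}\label{osc}
CL^{1/4}n^{d-2}/s.
\end{equation}
With $s=1/n$, this gives $\mathcal N_L\le CL^{1/4}n^{d-1}$.

Now take $s=L^{3/8}/n$. If a mixed cube $Q$ is not counted in \eqref{osc},
then by \eqref{comp} the cube $3Q$ contains at least
$\min(L,c\sqrt n)\ge c\sqrt L$ points of $\{r<\varphi\le s\}$. By
\eqref{layer},
\[
\mathcal N_L\le CL^{-1/8}n^{d-1}+C(L^{3/8}+W)L^{-1/2}n^{d-1}
\le CWL^{-1/8}n^{d-1}.
\]
Summing the smaller of the two bounds over dyadic $L$, we find that there are
at most $CW^{2/3}n^{d-1}$ mixed cubes in all.

A single site is never mixed, so the maximal cubes that are not mixed
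partition $Q_0$. Let $B$ be the set of sites of $\{0,\dots,n-1\}^d$ whose cube
in this partition meets $A$. Viewed in $G$, it satisfies
$A\subset B\subset\{\varphi\le r'\}$. To describe $B$, traverse $Q_0$ and the
children of the mixed cubes in depth-first order, and record for each whether
it is mixed, is not mixed but meets $A$, or misses $A$. Consequently, for an
integer $w\ge1$, the sets $A$ with $w\le W<w+1$ produce at most
$2^{Cw^{2/3}n^{d-1}}$ different sets $B$. The number of possible $A$ is
therefore at most
\[
2^{N\Lambda/\gamma_d}\sum_{w\ge1}2^{(C_0-w+Cw^{2/3})n^{d-1}},
\]
which proves \eqref{counteq}.

If $\Lambda\in I$, apply Lemma \ref{exist} to $u/\|u\|_2$ in \eqref{level2},
with $s=r'$. This gives $W\ge\eta n/2$ for large $n$, and the sum over the
corresponding values of $w$ is at most $2^{-cN}$.
\end{proof}

The next lemma will show that the second term in \eqref{locd} is positive.

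\begin{lemma}\label{lower}
For large $n$ there are disjoint sets $B,F\subset G$ with $|F|\ge cn^{d-1}$
such that, uniformly in $A\subset B\cup F$,
\[
\Lambda(A)\le\frac{\gamma_d|B|+C|A\cap F|}{N}+o(1/n).
\]
\end{lemma}

\begin{proof}
Fix a minimizer $u$ in \eqref{gamma} and write $z=z(u)$. For $\xi$ uniform in
$\T^d$, put $\varphi_\xi(x)=u(\xi+x/n)$. Let $g=\av{\varphi_\xi^2}^{1/2}$, and
let $\zeta$ be the fraction of sites where $\varphi_\xi$ vanishes. Then
$\E\,\En(\varphi_\xi)\le\gamma_dz$, $\E g^2=1$ and $\E\zeta=z$.

As a function of $\xi$, $g$ has period $1/n$ in each coordinate, and
$\int|\nabla g|^2\le\gamma_dz$. So $Y=g-\E g$ satisfies $\E Y^2\le Cn^{-2}$.
The variance of $\zeta$ is the sum of the squared moduli of the Fourier
coefficients of $\1_{\{u=0\}}$ over $n\Z^d\setminus\{0\}$, which tends to $0$.
Hence
\[
\E[g^2\zeta]-z=\E\big[(2Y\,\E g+Y^2)(\zeta-z)\big]=o(1/n).
\]
There is therefore a $\xi$ with $g^2\zeta>0$ and
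$\En(\varphi_\xi)\le(\gamma_d+o(1/n))g^2\zeta$. The zero set $B$ of this
$\varphi_\xi$ satisfies $\Lambda(B)\le(\gamma_d+o(1/n))|B|/N$.

By \eqref{small}, $|B|/N$ is bounded away from $0$ and $1$. By the
isoperimetric inequality in $G$, the outer vertex boundary $\partial B$ has at
least $cn^{d-1}$ points. Let $\varphi$ be a ground state of $B$. Taking
$\psi=\1_{B^c}$ in \eqref{EL} gives $\sum_{x\in\partial B}\varphi(x)\le Cn^{d-2}$.
Thus $\varphi\le C/n$ on a set $F$ consisting of at least half of $\partial B$.
For $A\subset B\cup F$, put $\psi=\varphi\1_{A\cap F}$. Then $\varphi-\psi$
vanishes on $A$ and $\av{(\varphi-\psi)^2}\ge1/2$. By \eqref{EL},
\[
\En(\varphi-\psi)-\Lambda(B)\av{(\varphi-\psi)^2}
=\En(\psi)-\Lambda(B)\av{\psi^2}\le C|A\cap F|/N.\qedhere
\]
\end{proof}

\section{The variational problem in two dimensions}

In this section we rescale so that $\T=\R/2\pi\Z$. Integrals and measures on
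$\T$ and $\T^2$ are normalized to have total mass one. The infimum in
\eqref{gamma} becomes $\kappa=\gamma_2/(4\pi^2)\le27/16$, and we must show that
$\kappa=27/16$. Isoperimetry rules out minimizers with a small zero set. The
remaining ones are treated by slicing.

\begin{lemma}\label{zlarge}
Every minimizer $u$ has $z(u)>0.3$.
\end{lemma}

\begin{proof}
We may take $u\ge0$. Write $z=z(u)$, $v=1-z$ and $m=\int u$, and suppose that
$z\le0.3$. For $s>0$ put $w(s)=|\{0<u\le s\}|$ and
$e(s)=\int|\nabla(u\wedge s)|^2$.

A set of area $a$ in $\R^2/\Z^2$ has perimeter at least
$\min(2\sqrt{\pi a},2\sqrt{\pi(1-a)},2)$; see \cite{HHM}. In our normalization
this bound is divided by $2\pi$. Since $z<1/\pi$, sets with measure in
$[z,1-z]$ have perimeter at least $\sqrt{z/\pi}$. The coarea formula and
Cauchy--Schwarz give
\begin{equation}\label{coarea}
e(s)w(s)\ge s^2z/\pi\qquad\text{whenever }w(s)\le1-2z.
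\end{equation}

Comparing $u$ with $(u-s)_+$ gives $\kappa z-e(s)\ge\kappa(z+w(s))(1-2sm)$. For
small $s$ we therefore have
\[
2s\sqrt{\kappa z/\pi}\le e(s)+\kappa w(s)\le2\kappa sm\,(z+w(s)).
\]
Letting $s\to0$ yields
\begin{equation}\label{mlow}
zm^2\ge\frac1{\pi\kappa}\ge\beta:=\frac{16}{27\pi}=0.1886\ldots
\end{equation}

The variations $u+\delta(u\wedge s)$, $|\delta|<1$, preserve the zero set, so
$e(s)=\kappa z\int u\,(u\wedge s)\le\kappa zsm$. By \eqref{coarea},
$w(s)\ge\min(1-2z,\beta s/m)$. Since $\beta/v<1-2z$, the minimum is
$\beta s/m$ for all $s\le\bar u:=m/v$. Hence
\[
1-\frac{m^2}v=\int_{\{u>0\}}(u-\bar u)^2
\ge\int_0^{\bar u}2(\bar u-s)w(s)\,ds\ge\frac{\beta m^2}{3v^3}.
\]
Combined with \eqref{mlow}, this gives $zv-\beta^2/(3v^2)\ge\beta$. But the left
side is increasing for $z\in[0,0.3]$ and is less than $0.186$ at $z=0.3$.
\end{proof}

For the next two lemmas, fix $\lambda\in[0.505,27/16]$ and put
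\[
v_0=\frac1{2\sqrt\lambda}<0.705,\qquad m_0=\frac1{\pi\lambda},\qquad
V=\min\Big(v_0,\frac43m_0\Big).
\]
For $s\in[0,1]$ define
\[
a(s)=m_0(1-s)(1-0.4s),\qquad b(s)=a(s)+2Vs.
\]
The function $a(s)/\sqrt{1-s^2}$ is decreasing, and $b$ is increasing because
$2V>1.4\,m_0$.

\begin{lemma}\label{slice}
Let $f\in H^1(\T)$ be nonnegative, with $m=\int f\in[a(s),b(s)]$. Then
\[
\A(f):=\int(f'^2-\lambda f^2)+|\{f>0\}|\ge V(1-s^2).
\]
\end{lemma}

\begin{proof}
If $f\equiv0$, then $s=1$ and there is nothing to prove.

\emph{Case 1: $f$ has no zero.} If $\lambda\le1$, Wirtinger's inequality gives
$\A(f)\ge1-\lambda m^2$. Put $x=1-s$. Since $\sqrt\lambda\,m_0=2v_0/\pi\le0.45$
and $2V\sqrt\lambda\le1$, we have $\sqrt\lambda\,m\le1-0.73x+0.18x^2$. Therefore
\begin{align*}
\A(f)-0.705(1-s^2)&\ge x(0.05-0.1879x+0.2628x^2-0.0324x^3)\\
&\ge x(0.05-0.19x+0.23x^2)\ge0,
\end{align*}
as the last quadratic has negative discriminant.

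If $\lambda>1$, use the Fourier series of $f$ and the bound
$|\hat f(\pm1)|\le m$ to get $\A(f)\ge1-(3\lambda-2)m^2$. We have
$(3\lambda-2)m_0^2\le9/(8\pi^2)$ and
$(m/m_0)^2\le(1+\frac53s)^2\le\frac{34}9(1+s^2)$. Hence
$\A(f)\ge1-\frac12(1+s^2)=\frac12(1-s^2)$, which suffices because now $V<1/2$.

\emph{Case 2: $f$ has a zero.} Let $v=|\{f>0\}|$, $\xi=v/v_0$ and $\eta=m/m_0$.
Note that $\xi\le2\sqrt\lambda<2.6$. Cut the circle at a zero of $f$ and replace
$f$ by its symmetric decreasing rearrangement. This preserves $m$ and $v$ and
does not increase $\A(f)$. Expand $f$ on $[-\pi v,\pi v]$ in the functions
$\cos(jx/(2v))$, $j$ odd, and let $m_j$ be the contribution of the $j$th term
to $m$. Then
\[
\int(f'^2-\lambda f^2)
=\frac{\pi^2}{32v^3}\sum_{j\text{ odd}}j^2(j^2-\xi^2)\,m_j^2 .
\]
Since $\frac{25}{18}(\frac{\pi^4}{96}-1-\frac1{81})<\frac1{300}$, we have
\[
\sum_{j\ge3,\ j\text{ odd}}\frac1{j^2(j^2-\xi^2)}
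\le\rho:=\frac1{9(9-\xi^2)}+\frac1{300}<0.06 .
\]
By Cauchy--Schwarz, $\sum_jj^2(j^2-\xi^2)m_j^2\ge(1-\xi^2)m_1^2+(m-m_1)^2/\rho$.
As $1+\rho(1-\xi^2)>0$, we can minimize over $m_1$ to obtain
\[
\frac{\A(f)}{v_0}\ge\xi+g\eta^2,\qquad
g=\frac{1-\xi^2}{2\xi^3\,(1+\rho(1-\xi^2))}.
\]
It remains to show that $\xi+g\eta^2\ge1-s^2$.

Suppose first that $\xi\le1$. Then $g\ge(\xi^{-3}-1)/3\geq0$, because this
reduces to $1+2\xi\ge2\rho(1+\xi)(1+\xi+\xi^2)$. Let $w\in[0,1]$ solve
$(4w-w^4)/3=1-s^2$, or equivalently $3s^2=(1-w)^2((1+w)^2+2)$. Then $w\ge1-s$,
and
\[
1-w^2=s\cdot\frac{\sqrt3\,(1+w)}{\sqrt{(1+w)^2+2}}
\ge s(1+0.4w)\ge s(1.4-0.4s).
\]
Here we used that the fraction is concave in $w$, with values $1$ and $\sqrt2$
at the endpoints. Thus $w^2\le a(s)/m_0\le\eta$. By the AM--GM inequality,
\[
\xi+g\eta^2\ge\xi+\frac{w^4}{3\xi^3}-\frac{w^4}3\ge\frac{4w-w^4}3=1-s^2.
\]

Now suppose that $\xi=1+\delta>1$, so that $g<0$. The convex function $b(s)/m_0$
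is at most $1$, $\frac74$, $\frac83$ at $s=0,\frac12,1$ respectively. Hence
$\eta\le\max(1+\frac32s,\frac56+\frac{11}6s)$, and by Cauchy--Schwarz,
\begin{equation}\label{eta}
\eta^2\le(\delta+s^2)\max\Big(\frac1\delta+\frac94,\
\frac{25}{36\delta}+\frac{121}{36}\Big).
\end{equation}
On the other hand, $1/(\xi+1)\ge(3-\xi)/4$, so
\[
\frac1{|g|}=\frac1\delta+2\xi+\frac1{\xi+1}-2\rho\xi^3\ge\frac1\delta+R(\xi),
\]
where
\[
R(\xi)=\frac{7\xi+3}4-\frac{2\xi^3}{9(9-\xi^2)}-\frac{\xi^3}{150}.
\]
The function $R$ is concave, with $R(1)>2.4$, $R(2)>3.8$ and $R(2.6)>3.4$. Thus
$R(\xi)\ge\min(2.4+\delta,3.4)$. It follows that $R(\xi)>\frac94$ and
$R(\xi)+\frac{11}{36\delta}\ge3.4>\frac{121}{36}$. So the maximum in \eqref{eta}
is at most $1/|g|$. This gives $|g|\eta^2\le\delta+s^2$, as required.
\end{proof}

\begin{lemma}\label{band}
If $u\in H^1(\T^2)$ is nonnegative, not identically zero, and satisfies
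$\int|\nabla u|^2\le\lambda\int u^2$, then $|\{u>0\}|\ge V$.
\end{lemma}

\begin{proof}
Let $m(x)=\int u(x,\cdot)$ and $v(x)=|\{u(x,\cdot)>0\}|$. The function $m$ is in
$H^1(\T)$, and hence is absolutely continuous. The ratio $a(s)/b(s)$ moves
continuously from $1$ to $0$. After multiplying $u$ by a constant, we may
therefore assume that the range of $m$ is $[a(\sigma),b(\sigma)]$ for some
$\sigma\in[0,1]$.

For $r\in[0,\sigma]$ with $r<1$, put
\[
k=\sqrt{1-r^2},\qquad s=\frac{\sqrt{\sigma^2-r^2}}k,\qquad
I_r=[ka(s),kb(s)].
\]
Then $s\le\sigma$ and $k^2(1-s^2)=1-\sigma^2$. By the monotonicity of $b$ and of
$a(s)/\sqrt{1-s^2}$, the interval $I_r$ is contained in $I_0$, the range of $m$.
(When $\sigma=1$, both left endpoints are $0$.) The length of $I_r$ is
$2V\sqrt{\sigma^2-r^2}$.

For almost every $x$, and every $r$ with $m(x)\in I_r$, Lemma \ref{slice}
applied to $u(x,\cdot)/k$ gives
\[
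\int(u_y^2-\lambda u^2)(x,\cdot)+(1-r^2)v(x)\ge V(1-\sigma^2).
\]
Since $u_x=0$ almost everywhere on $\{u=0\}$, we also have
\[
\int u_x^2(x,\cdot)+r^2v(x)\ge2r|m'(x)|.
\]
Add these inequalities and take the supremum over $r$. With
$P(t)=\sup\{r:t\in I_r\}$, the result is
\[
\int(|\nabla u|^2-\lambda u^2)(x,\cdot)+v(x)
\ge V(1-\sigma^2)+2P(m(x))\,|m'(x)|.
\]
Now integrate with respect to $dx/2\pi$. The function $m$ crosses $I_0$ at least
twice, so
\begin{align*}
|\{u>0\}|&\ge V(1-\sigma^2)+\frac2\pi\int_{I_0}P(t)\,dt\\
&\ge V(1-\sigma^2)+\frac2\pi\int_0^\sigma2V\sqrt{\sigma^2-r^2}\,dr=V.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{FK}]
Let $u$ be a minimizer, which we may take to be nonnegative, and let $z=z(u)$.
By Lemma \ref{zlarge}, $\lambda=27z/16$ lies in $[0.505,27/16]$. Since
$\int|\nabla u|^2=\kappa z\le\lambda$, Lemma \ref{band} gives
\[
1-z\ge\min\Big(\frac1{2\sqrt\lambda},\frac4{3\pi\lambda}\Big).
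\]
But $\lambda(1-z)\le27/64<4/(3\pi)$, so we must have $4\lambda(1-z)^2\ge1$. This
says that $z(1-z)^2\ge4/27$, which forces $z=1/3$. If $\kappa<27/16$, then Lemma
\ref{band} also applies with $\lambda$ slightly smaller than $9/16$. For such
$\lambda$ we have $V>2/3$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

The bounds on $K_d$ follow from Lemma \ref{exist}. By Theorem \ref{FK},
\eqref{loc2} is the case $d=2$ of \eqref{locd}. It remains to prove
\eqref{locd}, \eqref{window} and \eqref{profile}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $t=4dn^2N\theta$, so that the time $K_dn^{d+2}$ corresponds to
$\theta_0=(\log2)/\gamma_d$. We consider only $\theta\in[\theta_0/2,2\theta_0]$.
By \eqref{Dsum}, $D(t)$ is nonincreasing, and its $j$th term is at most
$e^{-\theta N\Lambda_j}$. Each set $A$ contributes at most $N$ terms, and
$\Lambda_j\ge\Lambda(A_j)$.

For the lower bound in \eqref{locd}, keep only the largest eigenvalues of the
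sets $A\subset B\cup F$ from Lemma \ref{lower}. For bounded $\Lambda$ we have
$(1-\Lambda/4dn^2)^t\ge\exp(-\theta N\Lambda-Cn^{d-2})$. Hence
\begin{align*}
1+D(t)&\ge2^{|B|}e^{-\theta\gamma_d|B|-o(n^{d-1})}(1+e^{-C})^{|F|}\\
&\ge\exp\big(cn^{d-1}-\gamma_d|\theta-\theta_0|N\big).
\end{align*}
This tends to infinity if $|\theta-\theta_0|\le c'/n$ and $c'$ is small, which
proves the lower bound.

For the upper bound, call an index $j$ \emph{central} if $|A_j|\ge\delta N$ and
$\Lambda_j\le M$. We claim that, for $\delta$ small and $M$ large depending only
on $d$, the other indices contribute $o(1)$ to \eqref{Dsum}. Those with
$\Lambda_j>M$ contribute at most $N2^Ne^{-\theta MN}$. Those with $A_j=\emptyset$
contribute at most $Ne^{-cN}$, because the spectral gap of $q$ is of order
$n^{-2}$. By \eqref{small}, and since $\alpha<1$, those with $0<|A_j|<\delta N$
contribute at most
\[
N\sum_{1\le k<\delta N}\exp\Big(k\log\frac{eN}k-cN(k/N)^\alpha\Big)
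\le N^2\exp(-c'N^{1-\alpha}).
\]
This proves the claim.

By \eqref{small}, central indices satisfy $\Lambda_j\in[M_0,M]$ for some
$M_0=M_0(d)>0$. Divide this interval into $O(n)$ intervals of length at most
$1/n$. By Theorem \ref{count}, the one with right endpoint $\Lambda$ contributes
at most
\begin{equation}\label{piece}
\exp\big((\theta_0-\theta)N\Lambda+Cn^{d-1}\big).
\end{equation}
So $D(t)\to0$ if $\theta\ge\theta_0+C'/n$ and $C'$ is large. This completes the
proof of \eqref{locd}.

Let $D^*(t)$ be the sum of the central terms, so that $D(t)=D^*(t)+o(1)$. In one
step each central term is multiplied by $1-O(n^{-2})$. Since
$D(\tau(\epsilon))\le\epsilon<D(\tau(\epsilon)-1)$, we deduce that
$D^*(\tau(\epsilon))\to\epsilon$ for every $\epsilon>0$. For
$\epsilon<\epsilon'$ and $\Delta=\tau(\epsilon)-\tau(\epsilon')$, we have
\begin{equation}\label{ratio}
\Big(1-\frac M{4dn^2}\Big)^\Delta
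\le\frac{D^*(\tau(\epsilon))}{D^*(\tau(\epsilon'))}
\le\Big(1-\frac{M_0}{4dn^2}\Big)^\Delta.
\end{equation}
The middle term tends to $\epsilon/\epsilon'$, and \eqref{window} follows.

Finally, let $d=2$. By Theorem \ref{FK}, every minimizer in \eqref{gamma} has
energy $\Lambda_*=\gamma_2/3=9\pi^2/4$. Fix a small $\eta>0$. By the second part
of Theorem \ref{count}, the bound \eqref{piece} improves by a factor $e^{-cN}$
when $|\Lambda-\Lambda_*|\ge\eta/2$. By \eqref{locd}, the times
$\tau(\epsilon)$ and $\tau(\epsilon')$ have $\theta=\theta_0+O(1/n)$. At these
times, therefore, the central terms with $|\Lambda_j-\Lambda_*|>\eta$ contribute
$o(1)$. After removing them from $D^*$, we obtain \eqref{ratio} with
$\Lambda_*+\eta$ and $\Lambda_*-\eta$ in place of $M$ and $M_0$. Letting
$n\to\infty$ and then $\eta\to0$ gives
\[
\frac{\tau(\epsilon)-\tau(\epsilon')}{n^2}\longrightarrow
\frac8{\Lambda_*}\log\frac{\epsilon'}\epsilon
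=\frac{32}{9\pi^2}\log\frac{\epsilon'}\epsilon,
\]
which implies \eqref{profile}.
\end{proof}

\section{Comments and questions}\label{comments}

Since $D$ is monotone, \eqref{profile} can be restated as follows: on
$\Z_2\wr\Z_n^2$, for every real $s$,
\[
D\big(\tau(1/2)+\lfloor sn^2\rfloor\big)\longrightarrow\tfrac12\,e^{-9\pi^2s/32}.
\]
The proof gives an exponential profile in any dimension in which all minimizers
in \eqref{gamma} have the same energy. We leave two questions open.

\begin{enumerate}
\item Is $\gamma_d=27\pi^2/4$ for every $d\ge3$? We expect so, and this would
give $K_d=16d\log2/(27\pi^2)$. Lemma \ref{band} uses the dimension only through
Lemma \ref{slice}, so it would be enough to extend Lemma \ref{slice} to functions
on $\T^{d-1}$ and Lemma \ref{zlarge} to $\T^d$.
\item Does $(\tau(\epsilon)-K_dn^{d+2})/n^{d+1}$ converge? For $d=2$ the limit
should be determined by a surface tension along the two sides of the band.
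\end{enumerate}

\end{document}
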